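\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{Clique-width of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We determine the clique-width of the random graph $G(n,p)$ up to an additive error of $O(\log\log n)$ for every constant $p\in(0,1)$.
    In particular, almost every $n$-vertex graph has clique-width $n-5\log_2n+O(\log\log n)$.
    For $p\le1/2$, the coefficient of the second-order term is given by three different formulas, with transitions at $p\approx0.363$ and $p\approx0.380$.
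    We also prove that every $n$-vertex graph has clique-width at most $n-(3-o(1))\log_2n$, which improves the bound $n-\log_2n+O(1)$ of Johansson.
    Thus the largest clique-width of an $n$-vertex graph is $n-\Theta(\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Clique-width is a graph parameter that originates in the work of Courcelle, Engelfriet, and Rozenberg~\cite{CER1993} and Courcelle and Olariu~\cite{CO2000}.
The clique-width $\cw(G)$ of a graph~$G$ is the least number of labels needed to build~$G$ from labelled vertices by taking disjoint unions, renaming labels, and adding all edges between two label classes; Section~\ref{sec:prelim} gives the details.
Much of its importance comes from a theorem of Courcelle, Makowsky, and Rotics~\cite{CMR2000}: given such a construction with a bounded number of labels, one can decide in linear time every property expressible in monadic second-order logic with quantification over vertex sets.

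We consider two basic questions.
What is the clique-width of a typical $n$-vertex graph, and how large can the clique-width of an $n$-vertex graph be?
Let $G(n,p)$ be the random graph on $n$ vertices whose edges appear independently with probability~$p$.
An event holds \emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$.

Both questions go back to Johansson~\cite{Johansson1998}, who proved lower bounds linear in~$n$ for $\cw(G(n,p))$ when $p$ is constant, together with the following upper bound.

\begin{theorem}[Johansson~\cite{Johansson1998}]\label{thm:johansson}
    Every $n$-vertex graph has clique-width at most $n-\log_2n+O(1)$.
\end{theorem}

Lee, Lee, and Oum~\cite{LLO2012} showed that for constant~$p$, the rank-width of $G(n,p)$ is $\lceil n/3\rceil-O(1)$ with high probability.
This is also a lower bound for the clique-width, by an inequality of Oum and Seymour~\cite{OS2006}.
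Heule and Szeider~\cite{HS2015} examined both questions for small~$n$ by computer.
To our knowledge, the second-order term of $\cw(G(n,p))$ has not been determined for any constant $p\in(0,1)$.

First, we determine this term for all such~$p$.
For $0<p\le1/2$ and $q:=1-p$, let
\begin{equation}\label{eq:ab}
    a:=-\ln(p^2+q^2),\qquad b:=-\ln q,\qquad r:=a/b.
\end{equation}
Since $q^2<p^2+q^2\le q$, we have $1\le r<2$.
Let $r_0\approx1.376$ be the unique real root of $2r^3-5r^2+6r-4$, and let
\begin{equation}\label{eq:c}
    c(p):=
    \begin{cases}
        \dfrac5a & \text{if $r\le4/3$,}\\[3mm]
        \dfrac1a+\dfrac1{2(a-b)}+\dfrac1{2b-a} & \text{if $4/3<r\le r_0$,}\\[3mm]
        \dfrac1b\left(2+\sqrt{2+\dfrac{(2b-a)^2}{a(a-b)}}\,\right) & \text{if $r>r_0$.}
    \end{cases}
\end{equation}
For $1/2<p<1$, let $c(p):=c(1-p)$.

\begin{theorem}\label{thm:main}
    For every constant $p\in(0,1)$, with high probability,
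    \[
        \cw(G(n,p))=n-c(p)\ln n+O(\ln\ln n).
    \]
\end{theorem}

For $p=1/2$ we have $a=b=\ln2$, which gives the following.

\begin{corollary}\label{cor:half}
    With high probability, $\cw(G(n,1/2))=n-5\log_2n+O(\ln\ln n)$.
\end{corollary}

The ratio $r$ decreases as $p$ increases on $(0,1/2]$; see Appendix~\ref{app:c}.
It equals $r_0$ at $p\approx0.363$ and $4/3$ at $p\approx0.380$.
These two transitions come from a competition between two ways of saving labels.
One may give a common label to two vertices with the same neighbors among the vertices not yet constructed, or to all vertices with no neighbor among them.
Our construction uses only the first way when $r\le4/3$, and combines the two otherwise.
As $p\to0$, the second way dominates and $b\cdot c(p)$ tends to $2+\sqrt2$, the constant that Kuang and McDiarmid~\cite{KM1985} found in the second-order term of the bandwidth of $G(n,p)$.

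Second, we improve Theorem~\ref{thm:johansson}.

\begin{theorem}\label{thm:all}
    For all sufficiently large~$n$, every $n$-vertex graph $G$ satisfies
    \[
        \cw(G)\le n-3\log_2n+5\log_2\log_2n+5.
    \]
\end{theorem}

Together with Corollary~\ref{cor:half}, this gives the order of the second term in the extremal question.

\begin{corollary}\label{cor:max}
    The maximum clique-width of an $n$-vertex graph is $n-\Theta(\log n)$.
    More precisely, it lies between $n-(5+o(1))\log_2n$ and $n-(3-o(1))\log_2n$.
\end{corollary}

We do not determine the optimal constant in Corollary~\ref{cor:max}.

Third, we find the order of the second term when $p$ may tend to~$0$.

\begin{theorem}\label{thm:sparse}
    Let $\varepsilon\in(0,1)$ be a constant and let $p:=p(n)$ satisfy $n^{-1+\varepsilon}\le p\le1/2$.
    With high probability, $\cw(G(n,p))=n-\Theta((\ln n)/p)$.
\end{theorem}

All our upper bounds come from constructions that add one vertex at a time.
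Therefore, the results above also hold for linear clique-width.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} defines clique-width and an auxiliary parameter~$\sigma$, and states the properties of $c(p)$ that we need.
Section~\ref{sec:upper} proves the upper bound in Theorem~\ref{thm:main}, as well as Theorem~\ref{thm:all}.
Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:main}, as well as Theorem~\ref{thm:sparse}.
The calculations concerning $c(p)$ are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $N(v)$ is the set of neighbors of a vertex~$v$.
We write $[t]:=\{1,\ldots,t\}$ and $x^+:=\max\{x,0\}$.
In asymptotic statements, $n$ is assumed to be large.
When $p$ is constant, the constants in $O(\cdot)$ may depend on~$p$.

\subsection{Clique-width}

A \emph{$k$-expression} builds a graph whose vertices have labels in $[k]$ by the following operations:
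\begin{itemize}
    \item create a graph with a single vertex, having any label,
    \item take the disjoint union of two labelled graphs,
    \item for distinct $i,j\in[k]$, add all missing edges between the vertices of label~$i$ and the vertices of label~$j$, and
    \item for $i,j\in[k]$, change every label $i$ to~$j$.
\end{itemize}
The \emph{clique-width} of $G$ is the least $k$ such that some $k$-expression builds $G$ with some labelling.
Note that once two vertices of a labelled graph share a label, they share a label at all later stages.

Let $G$ be an $n$-vertex graph with vertex set~$V$, and let $R\subseteq V$.
Distinct vertices $u,v\in V\setminus R$ are \emph{$R$-twins} if $N(u)\cap R=N(v)\cap R$.
This relation partitions $V\setminus R$ into \emph{$R$-classes}.
Let $\kappa(R)$ be the number of $R$-classes, and let
\[
    \tau(R):=\abs{V\setminus R}-\kappa(R).
\]
An \emph{$R$-forest} is a set of pairs of $R$-twins that is the edge set of a forest.
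These pairs need not be edges of~$G$.
The maximal $R$-forests are the unions of spanning trees of the $R$-classes, and all of them have $\tau(R)$ edges.
The following facts are immediate.

\begin{observation}\label{obs}
    Let $R\subseteq R'\subseteq V$.
    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{obs:mono} Every $R'$-forest is an $R$-forest, and so $\tau(R)\ge\tau(R')$.
        \item\label{obs:extend} Every $R$-forest with fewer than $\tau(R)$ edges extends to an $R$-forest with one more edge.
        \item\label{obs:pairs} There are at least $\tau(R)/2$ disjoint pairs of $R$-twins, and there are at most $\binom{\tau(R)+1}{2}$ pairs of $R$-twins in total.
    \end{enumerate}
\end{observation}

Given an ordering $v_1,\ldots,v_n$ of~$V$, we write $R_m:=\{v_1,\ldots,v_m\}$.
We define
\[
    \sigma(G):=\max_{v_1,\ldots,v_n}\ \min_{m\in[n]}\ \bigl(m+\tau(R_m)\bigr),
\]
where the maximum is over all orderings of~$V$.
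A graph and its complement have the same $R$-twins, and hence the same value of~$\sigma$.

Since $m+\tau(R_m)=n-\kappa(R_m)$, the number $n-\sigma(G)$ is the neighbourhood-width of Gurski~\cite{Gurski2006}.
The next lemma is part of his comparison of that parameter with linear clique-width.
We include the short proof.

\begin{lemma}[Gurski~\cite{Gurski2006}]\label{lem:ordering}
    Every $n$-vertex graph $G$ satisfies $\cw(G)\le n-\sigma(G)+1$.
\end{lemma}
\begin{proof}
    Let $k:=n-\sigma(G)$, and take an ordering with $\kappa(R_m)\le k$ for all $m\in[n]$.
    For $m=n-1,\ldots,0$, we build $G-R_m$ so that its label classes are the $R_m$-classes.
    For $m=n-1$, this graph is a single vertex.

    Suppose that we have built $G-R_m$, where $m\ge1$.
    Add $v_m$ with an unused label from $[k+1]$.
    Each $R_m$-class is contained in $N(v_m)$ or disjoint from it, so we can add exactly the edges from $v_m$ to $V\setminus R_m$.
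    Each $R_{m-1}$-class is now a union of label classes, and renaming labels completes the step.
\end{proof}

\subsection{Probabilistic and analytic tools}

We use the first and second moment methods in the following form.

\begin{lemma}[See~{\cite[Chapter~4]{AS2016}}]\label{lem:moments}
    Let $Z:=Z(n)$ be a random variable taking nonnegative integer values.
    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{mom:first} If $\E[Z]=o(1)$, then $Z=0$ with high probability.
        \item\label{mom:second} If $\E[Z]>0$ and $\E[Z^2]\le(1+o(1))\E[Z]^2$, then $Z\ge\E[Z]/2$ with high probability.
    \end{enumerate}
\end{lemma}

The formula~\eqref{eq:c} enters our proofs only through the next lemma, which is proved in Appendix~\ref{app:c}.
Its first part gives the lower bound in Theorem~\ref{thm:main}, and its second part gives the upper bound.

\begin{lemma}\label{lem:c}
    Let $0<p\le1/2$, let $a$ and $b$ be as in~\eqref{eq:ab}, and let $c:=c(p)$.
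    Let $\varphi(x):=\min\{ax-2,\,bx-1\}$.
    There are reals $\mu\in(2/a,c)$ and $\xi\in(2/a,c]$ such that the following hold.
    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{c:lower} We have $\varphi(\mu)>0$ and $\displaystyle\int_{2/a}^c\varphi(\min\{x,\mu\})\,dx=\mu$.
        \item\label{c:upper} For every $y\ge0$,
        \[
            \Psi(y):=\int_0^\xi\bigl(a\min\{x,y\}-2\bigr)^+dx+\int_\xi^c\bigl(b\min\{x,y\}-1\bigr)^+dx\le y.
        \]
    \end{enumerate}
\end{lemma}

\section{Upper bounds for the clique-width}\label{sec:upper}

By Lemma~\ref{lem:ordering} and the invariance of $\sigma$ under complementation, the upper bound in Theorem~\ref{thm:main} is a consequence of the following theorem.

\begin{theorem}\label{thm:upper}
    For every constant $p\in(0,1/2]$, with high probability,
    \[
        \sigma(G(n,p))\ge c(p)\ln n-O(\ln\ln n).
    \]
\end{theorem}

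\noindent\textbf{Overview.}
To obtain $\sigma\ge h$, we need vertices $v_1,\ldots,v_h$ with $\tau(R_m)\ge h-m$ for all $m\le h$.
For each $i\in[h]$, we look for one object that contributes to $\tau(R_m)$ as long as $m\le i$.
It is either a pair of $R_i$-twins or a vertex with no neighbor in~$R_i$.
If $R_i$ is fixed and $i=x\ln n$, then the expected numbers of these objects are about $n^{2-ax}$ and $n^{1-bx}$, respectively.
For $x>2/a$, neither is likely to exist, and we have to exploit the freedom in choosing $v_1,\ldots,v_h$.
Lemma~\ref{lem:c}\ref{c:upper} says that every initial segment of this sequence has enough freedom to meet the requirements placed on it.

We turn this into a second moment argument in Subsection~\ref{subsec:random}.
In Subsection~\ref{subsec:all}, we show by averaging that a weaker structure is present in every graph.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{subsec:random}

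\begin{proof}[Proof of Theorem~\ref{thm:upper}]
    Let $G:=G(n,p)$, and let $c$, $\xi$, and $\Psi$ be as in Lemma~\ref{lem:c}.
    Let
    \[
        N:=\left\lfloor\frac{n}{(\ln n)^2}\right\rfloor,\qquad
        L:=\ln N,\qquad
        \lambda:=L-2\ln L,\qquad
        h:=\lfloor c\lambda\rfloor.
    \]
    Then $h=c\ln n-O(\ln\ln n)$.
    Let $I:=\{i\in[h]:i\le\xi\lambda\}$.
    Since $3hN\le n$, we can fix pairwise disjoint sets of $N$ vertices each, namely $A_i$ and $B_i$ for $i\in[h]$, and $C_i$ for $i\in I$.

    A \emph{candidate} is a choice of vertices $v_i\in A_i$ and $u_i\in B_i$ for $i\in[h]$, and $w_i\in C_i$ for $i\in I$.
    It is \emph{good} if the following condition holds for all $1\le k\le i\le h$.
    \begin{itemize}[leftmargin=1.5cm]
        \item[$(*)_{i,k}$] If $i\in I$, then $v_k$ is adjacent to both or neither of $u_i$ and~$w_i$.
        If $i\notin I$, then $v_k$ is not adjacent to~$u_i$.
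    \end{itemize}

    Suppose that there is a good candidate, and extend $v_1,\ldots,v_h$ to an ordering of~$V(G)$.
    Let $m\le h$, and consider the $h-m+1$ indices $i$ with $m\le i\le h$.
    For those in~$I$, the vertices $u_i$ and $w_i$ are $R_m$-twins.
    For those not in~$I$, the vertices $u_i$ lie in a single $R_m$-class.
    This gives an $R_m$-forest with at least $h-m$ edges, so $m+\tau(R_m)\ge h$.
    The same inequality is trivial for $m>h$, and therefore $\sigma(G)\ge h$.

    Let $Z$ be the number of good candidates.
    By Lemma~\ref{lem:moments}\ref{mom:second}, it suffices to show that $\E[Z^2]/\E[Z]^2\le1+o(1)$.
    The condition $(*)_{i,k}$ has probability $e^{-a}$ if $i\in I$ and $e^{-b}$ otherwise.
    For every candidate, it depends only on the edges between $A_k$ and $B_i\cup C_i$, where $C_i:=\emptyset$ for $i\notin I$.
    These sets of potential edges are disjoint for distinct pairs $(i,k)$.
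    Hence all candidates are good with the same positive probability, and
    \begin{equation}\label{eq:ratio}
        \frac{\E[Z^2]}{\E[Z]^2}=\E_{S,S'}\Biggl[\,\prod_{1\le k\le i\le h}\rho_{i,k}(S,S')\Biggr].
    \end{equation}
    Here $S$ and $S'$ are independent uniformly random candidates, and $\rho_{i,k}(S,S')$ is the probability that both satisfy $(*)_{i,k}$, divided by the product of the two individual probabilities.

    Let $J$ be the set of indices $k$ for which $S$ and $S'$ choose the same vertex of~$A_k$.
    We have $\rho_{i,k}=1$ unless $k\in J$ and the two candidates share a vertex of $B_i\cup C_i$.
    In that case,
    \begin{itemize}
        \item if $i\notin I$, then $\rho_{i,k}=e^b$,
        \item if $i\in I$ and they share two vertices of $B_i\cup C_i$, then $\rho_{i,k}=e^a$, and
        \item if $i\in I$ and they share exactly one, then, as $a<2b$,
        \[
            \rho_{i,k}=\frac{p^3+q^3}{(p^2+q^2)^2}\le\frac{q}{p^2+q^2}=e^{a-b}\le e^{a/2}.
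        \]
    \end{itemize}
    For $i,j\in[h]$, let
    \[
        x_{i,j}:=
        \begin{cases}
            a\min\{i,j\}-2L & \text{if $i\in I$,}\\
            b\min\{i,j\}-L & \text{if $i\notin I$,}
        \end{cases}
        \qquad
        \gamma_{i,j}:=
        \begin{cases}
            1+2e^{x_{i,j}/2}+e^{x_{i,j}} & \text{if $i\in I$,}\\
            1+e^{x_{i,j}} & \text{if $i\notin I$.}
        \end{cases}
    \]
    In each of the fixed sets, the two candidates make the same choice with probability $1/N=e^{-L}$, independently of the other sets.
    If $\abs{J}=j\ge1$, then $\abs{J\cap[i]}\le\min\{i,j\}$, and so the conditional expectation of the product in~\eqref{eq:ratio}, given~$J$, is at most $\prod_{i=1}^h\gamma_{i,j}$.
    If $J=\emptyset$, then the product equals~$1$.
    Since $\Pr[\abs{J}=j]\le(h/N)^j$, we obtain
    \begin{equation}\label{eq:sum}
        \frac{\E[Z^2]}{\E[Z]^2}\le1+\sum_{j=1}^h\left(\frac hN\right)^j\prod_{i=1}^h\gamma_{i,j}.
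    \end{equation}
    We split the sum into two ranges.

    \medskip
    \noindent\textbf{Case I.} $j\le L/(2a)$.

    As $b\le a$, we have $\gamma_{i,j}\le1+3N^{-1/2}$ for every~$i$.
    Thus $\prod_i\gamma_{i,j}\le2$, and these terms contribute at most $2\sum_{j\ge1}(h/N)^j=o(1)$ to~\eqref{eq:sum}.

    \medskip
    \noindent\textbf{Case II.} $j>L/(2a)$.

    Let $y:=j/\lambda$, and let $\psi$ be the function on $[0,c]$ that is integrated in the definition of $\Psi(y)$.
    That is, $\psi(x)=(a\min\{x,y\}-2)^+$ for $x\le\xi$ and $\psi(x)=(b\min\{x,y\}-1)^+$ for $x>\xi$.
    Since $\lambda\le L$, we have $x_{i,j}^+\le\lambda\psi(i/\lambda)$.
    The function $\psi$ is bounded by $ac$ and is $a$-Lipschitz on each side of~$\xi$.
    Comparing the sum with the integral and using Lemma~\ref{lem:c}\ref{c:upper}, we find that, uniformly in~$j$,
    \[
        \sum_{i=1}^hx_{i,j}^+\le\lambda^2\Psi(j/\lambda)+O(\lambda)\le\lambda j+O(L).
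    \]
    Now $\gamma_{i,j}\le4\exp(x_{i,j}^+)$, and both $h$ and $L$ are $O(j)$.
    Hence $\prod_i\gamma_{i,j}\le e^{\lambda j+O(j)}$.
    As $e^\lambda/N=L^{-2}$, the $j$-th term of the sum in~\eqref{eq:sum} is at most $(C/L)^j$ for some constant $C:=C(p)$.
    These terms also contribute $o(1)$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{subsec:all}

We combine two classical averaging arguments: the one behind the Plotkin bound for codes, and the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST1954}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
    Let $\ell:=\log_2n$, and let
    \[
        t:=\lfloor\ell-2\log_2\ell\rfloor-2,\qquad m:=\lfloor2\ell-3\log_2\ell\rfloor.
    \]
    Partition $V(G)$ into a set $U$ of size $\lceil n/2\rceil$ and a set $W_0$ of size $\lfloor n/2\rfloor$.
    We say that a pair of vertices of $U$ \emph{agrees} at $w\in W_0$ if $w$ is adjacent to both or neither of them.
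    If $U'\subseteq U$ has size $k\ge n/3$, then at most $k^2/4$ pairs in $U'$ fail to agree at a given vertex~$w$.
    Therefore,
    \begin{equation}\label{eq:agree}
        \text{the proportion of pairs in $U'$ that agree at $w$ is at least }\frac12-\frac1{2(k-1)}\ge\frac12-\frac2n.
    \end{equation}

    We first choose disjoint pairs $P_1,\ldots,P_t$ in $U$ and sets $W_0\supseteq W_1\supseteq\cdots\supseteq W_t$.
    At step~$i$, apply~\eqref{eq:agree} to $U\setminus(P_1\cup\cdots\cup P_{i-1})$ and average over $w\in W_{i-1}$.
    This yields a pair $P_i$ that agrees at all vertices of a set $W_i\subseteq W_{i-1}$ with $\abs{W_i}\ge(1/2-2/n)\abs{W_{i-1}}$.
    Let $W:=W_t$.
    Then $\tau(W)\ge t$ and
    \[
        \abs{W}\ge(1-o(1))\,n2^{-t-1}\ge\ell^2.
    \]

    Next, let $R$ be a uniformly random $m$-element subset of~$W$.
    A pair in $U$ that agrees at exactly $\alpha\abs{W}$ vertices of $W$ is a pair of $R$-twins with probability at least $((\alpha-m/\abs{W})^+)^m$.
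    This is a convex nondecreasing function of~$\alpha$.
    By~\eqref{eq:agree}, the average of $\alpha$ over all pairs in $U$ is at least $1/2-2/n$, and we have $m/\abs{W}\le2/\ell$.
    By Jensen's inequality, the expected number of pairs of $R$-twins is at least
    \[
        \binom{\abs{U}}{2}\left(\frac12-\frac3\ell\right)^m=\Omega(n^22^{-m})=\Omega(\ell^3).
    \]
    By Observation~\ref{obs}\ref{obs:pairs}, we can thus fix $R$ with $\tau(R)\ge3\ell$.

    Order the vertices by listing $R$, then $W\setminus R$, and then the rest.
    By Observation~\ref{obs}\ref{obs:mono}, we have $\tau(R_j)\ge3\ell$ for $j\le m$, and $j+\tau(R_j)\ge m+t$ for $m<j\le\abs{W}$.
    For $j>\abs{W}$, we have $j\ge3\ell$.
    Since $m+t\le3\ell$, it follows that
    \[
        \sigma(G)\ge m+t\ge3\ell-5\log_2\ell-4.
    \]
    Lemma~\ref{lem:ordering} now gives the stated bound.
\end{proof}

\section{Lower bounds for the clique-width of random graphs}\label{sec:lower}

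In general, clique-width can be much smaller than $n-\sigma(G)$, because an expression need not add the vertices one at a time.
In Subsection~\ref{subsec:reduction}, we show that this freedom saves only a bounded number of labels in a random graph of constant density.
In Subsection~\ref{subsec:constant}, we bound $\sigma$ from above and finish the proof of Theorem~\ref{thm:main}.
Subsection~\ref{subsec:sparse} treats smaller~$p$.

\subsection{From expressions to orderings}\label{subsec:reduction}

A vertex $w$ \emph{splits} an ordered pair $(u,v)$ of two other vertices if $w$ is adjacent to $v$ but not to~$u$.
A graph is \emph{$(t,s)$-splitting} if for every $t$ disjoint ordered pairs of vertices and every set $W$ of at least $s$ vertices outside these pairs, some vertex of $W$ splits one of the pairs.

\begin{lemma}\label{lem:reduction}
    If an $n$-vertex graph $G$ is $(t,s)$-splitting with $s+t\le n/2$, then
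    \[
        \cw(G)\ge n-\sigma(G)-3t.
    \]
\end{lemma}
\begin{proof}
    Let $V:=V(G)$, and fix a $k$-expression of $G$ with $k=\cw(G)$.
    Consider a disjoint union in this expression, whose operands have vertex sets $X$ and $Y$ with $\abs{X}\ge\abs{Y}$.
    We claim that
    \begin{equation}\label{eq:union}
        \abs{V\setminus(X\cup Y)}+\tau(V\setminus X)\ge n-k-3t.
    \end{equation}

    All edges between $X$ and $V\setminus X$ are added after this union.
    Hence two vertices of $X$ that have the same label at the time of the union are $(V\setminus X)$-twins, and at least $\abs{X}-\tau(V\setminus X)$ labels appear on~$X$.
    The same holds for~$Y$.
    If $z$ labels appear on both $X$ and $Y$, then
    \[
        k\ge\abs{X}-\tau(V\setminus X)+\abs{Y}-\tau(V\setminus Y)-z.
    \]
    So it suffices to show that $\tau(V\setminus Y)<2t$ and $z<t$.
    Note that $\abs{V\setminus Y}\ge n/2\ge s+t$.

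    If $\tau(V\setminus Y)\ge2t$, then by Observation~\ref{obs}\ref{obs:pairs}, there are $t$ disjoint pairs in~$Y$, none of which is split by a vertex of $V\setminus Y$.
    This is impossible.

    If $z\ge t$, then there are disjoint pairs $(u_1,v_1),\ldots,(u_t,v_t)$ such that $u_i\in X$ and $v_i\in Y$ have the same label.
    Let $w\in V\setminus(Y\cup\{u_1,\ldots,u_t\})$.
    If $w$ is adjacent to~$v_i$, then this edge is added after the union, and the operation that adds it also makes $w$ adjacent to~$u_i$.
    Thus $w$ splits none of the pairs.
    As there are at least $s$ such vertices~$w$, this is impossible as well, and \eqref{eq:union} follows.

    Now start at the last operation of the expression, and at each disjoint union move to an operand with the most vertices.
    This gives sets $V=X_0\supsetneq X_1\supsetneq\cdots\supsetneq X_d$ with $\abs{X_d}=1$, where $X_i$ is the vertex set of the operand chosen at the $i$-th union.
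    Order $V$ by listing $X_0\setminus X_1,\ldots,X_{d-1}\setminus X_d,X_d$.
    Given $m\in[n-1]$, choose $i$ with $\abs{V\setminus X_{i-1}}<m\le\abs{V\setminus X_i}$.
    Then $R_m\subseteq V\setminus X_i$, and by Observation~\ref{obs}\ref{obs:mono} and~\eqref{eq:union},
    \[
        m+\tau(R_m)\ge\abs{V\setminus X_{i-1}}+\tau(V\setminus X_i)\ge n-k-3t.
    \]
    The bound $m+\tau(R_m)\ge n-k-3t$ is trivial for $m=n$.
    Therefore, $\sigma(G)\ge n-k-3t$.
\end{proof}

\begin{lemma}\label{lem:splitting}
    Let $p:=p(n)\in(0,1)$ and $q:=1-p$.
    With high probability, the following hold.
    \begin{enumerate}[label=\rm(\roman*)]
        \item\label{split:constant} If $p$ is constant, then $G(n,p)$ is $(t,n/3)$-splitting for $t:=\lceil3/(pq)\rceil$.
        \item\label{split:general} $G(n,p)$ is $(t,t)$-splitting for $t:=\lceil4(\ln n)/(pq)\rceil$.
    \end{enumerate}
\end{lemma}
\begin{proof}
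    Fix $t$ disjoint ordered pairs and a set $W$ of vertices outside them.
    The probability that no vertex of $W$ splits any of the pairs is $(1-pq)^{t\abs{W}}\le e^{-pqt\abs{W}}$.
    By the union bound, \ref{split:constant} fails with probability at most $n^{2t}2^ne^{-n}=o(1)$.
    For \ref{split:general}, we need only consider sets $W$ of size~$t$, so the probability of failure is at most $n^{3t}e^{-pqt^2}\le n^{-t}=o(1)$.
\end{proof}

Lemmas~\ref{lem:ordering}, \ref{lem:reduction}, and \ref{lem:splitting}\ref{split:constant} give the following.

\begin{corollary}\label{cor:reduction}
    For every constant $p\in(0,1)$ and $G:=G(n,p)$, with high probability, $\cw(G)=n-\sigma(G)+O(1)$.
\end{corollary}

\subsection{When {\boldmath$p$} is a constant}\label{subsec:constant}

Theorem~\ref{thm:main} follows from Corollary~\ref{cor:reduction}, Theorem~\ref{thm:upper}, and the next theorem, since $\sigma$ is invariant under complementation.

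\medskip
\noindent\textbf{Overview.}
From an ordering that shows $\sigma\ge h$, we extract a certificate on $O(\ln n)$ vertices.
It consists of the first $\lfloor\mu\ln n\rfloor$ vertices of the ordering, where $\mu$ is given by Lemma~\ref{lem:c}, and a single forest that records twins for many initial segments at once.
In each component of this forest, the first edge is as unlikely as a pair of twins, and every further edge is at least as unlikely as a vertex with no neighbors.
This is why no arrangement of twin classes does better than the two kinds of objects used in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:lower}
    For every constant $p\in(0,1/2]$, with high probability,
    \[
        \sigma(G(n,p))\le c(p)\ln n+O(\ln\ln n).
    \]
\end{theorem}
\begin{proof}
    Let $G:=G(n,p)$, and let $c$, $\varphi$, and $\mu$ be as in Lemma~\ref{lem:c}.
    Let $L:=\ln n$ and $K:=4c/\varphi(\mu)$, and let
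    \[
        h:=\lceil cL+K\ln L\rceil,\qquad
        m_0:=\lceil2L/a\rceil,\qquad
        M:=\lfloor\mu L\rfloor,\qquad
        t:=h-m_0.
    \]
    Then $m_0<M<h$ and $t\le cL$.
    For $i\in[t]$, let $\ell_i:=\min\{h-i,M\}$, so that $M\ge\ell_1\ge\cdots\ge\ell_t=m_0$.

    A \emph{certificate} consists of distinct vertices $v_1,\ldots,v_M$ and distinct pairs of vertices $e_1,\ldots,e_t$ such that the pairs are the edges of a forest and each $e_i$ is disjoint from $R_{\ell_i}=\{v_1,\ldots,v_{\ell_i}\}$.
    This definition does not refer to the edges of~$G$.
    A certificate is \emph{valid} if each $e_i$ is a pair of $R_{\ell_i}$-twins in~$G$.

    We first show that if $\sigma(G)\ge h$, then there is a valid certificate.
    Take an ordering with $m+\tau(R_m)\ge h$ for all~$m$.
    Then $\tau(R_{\ell_i})\ge h-\ell_i\ge i$ for every $i\in[t]$.
    By Observation~\ref{obs}\ref{obs:mono} and~\ref{obs:extend}, we can choose $e_1,\ldots,e_t$ in turn so that $\{e_1,\ldots,e_i\}$ is an $R_{\ell_i}$-forest with $i$ edges.
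    Together with $v_1,\ldots,v_M$, these pairs form a valid certificate.
    By Lemma~\ref{lem:moments}\ref{mom:first}, it remains to show that the expected number of valid certificates is $o(1)$.

    Fix a certificate, and let $F$ be the forest formed by $e_1,\ldots,e_t$ and their ends.
    We call $e_i$ \emph{leading} if it has the smallest index among the edges of its component of~$F$.
    Let $(\alpha_i,\beta_i):=(a,2)$ if $e_i$ is leading, and $(\alpha_i,\beta_i):=(b,1)$ otherwise.
    Then
    \begin{equation}\label{eq:weights}
        \abs{V(F)}=\sum_{i=1}^t\beta_i
        \qquad\text{and}\qquad
        \alpha_i\ell_i-\beta_iL\ge L\varphi(\ell_i/L)\quad\text{for all $i\in[t]$.}
    \end{equation}

    For $m\in[M]$, let $F_m$ be the forest formed by the edges $e_i$ with $\ell_i\ge m$ and their ends.
    Let $\mathcal{E}_m$ be the event that for each component of $F_m$, the vertex $v_m$ is adjacent in $G$ to all or none of its vertices.
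    The certificate is valid if and only if all of $\mathcal{E}_1,\ldots,\mathcal{E}_M$ occur.
    Since $V(F_m)$ is disjoint from~$R_m$, the event $\mathcal{E}_m$ depends only on the edges between $v_m$ and $V(G)\setminus R_m$.
    Hence these events are independent, even if $F$ contains some of $v_1,\ldots,v_M$.

    A component of $F_m$ with $d\ge1$ edges satisfies its requirement with probability
    \[
        p^{d+1}+q^{d+1}\le(p^2+q^2)q^{d-1}=e^{-a-(d-1)b},
    \]
    independently of the other components.
    It contains at most one leading edge, and $a\ge b$, so the sum of $\alpha_i$ over its edges is at most $a+(d-1)b$.
    Thus $\Pr[\mathcal{E}_m]\le\exp(-\sum_{i:\ell_i\ge m}\alpha_i)$.
    Multiplying over $m\in[M]$, we see that the certificate is valid with probability at most $\exp(-\sum_{i=1}^t\alpha_i\ell_i)$.

    The \emph{shape} of a certificate is the isomorphism type of $F$ with its edges numbered $1,\ldots,t$.
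    There are at most $(2t)^{2t}$ shapes.
    The shape determines all $\alpha_i$ and~$\beta_i$, and there are at most $n^{M+\abs{V(F)}}$ certificates of a given shape.
    By~\eqref{eq:weights}, the expected number of valid certificates is at most
    \begin{equation}\label{eq:expectation}
        (2t)^{2t}\exp\Biggl(ML-L\sum_{i=1}^t\varphi(\ell_i/L)\Biggr).
    \end{equation}
    As $\varphi$ is Lipschitz, Lemma~\ref{lem:c}\ref{c:lower} gives
    \begin{align*}
        \sum_{i=1}^t\varphi(\ell_i/L)
        &=\sum_{j=m_0}^{h-1}\varphi\left(\frac{\min\{j,M\}}{L}\right)
        =L\int_{2/a}^{h/L}\varphi(\min\{x,\mu\})\,dx+O(1)\\
        &=\mu L+(h-cL)\varphi(\mu)+O(1)
        \ge M+4c\ln L-O(1).
    \end{align*}
    Since $t\le cL$, we also have $(2t)^{2t}\le\exp(2cL\ln L+O(L))$.
    Therefore, \eqref{eq:expectation} is at most $\exp(-2cL\ln L+O(L))=o(1)$, and $\sigma(G)<h$ with high probability.
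\end{proof}

\subsection{When {\boldmath$p$} may tend to zero}\label{subsec:sparse}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
    Let $G:=G(n,p)$, $q:=1-p$, and $t:=\lceil4(\ln n)/(pq)\rceil$.
    Then $t=o(n)$, and by Lemma~\ref{lem:splitting}\ref{split:general}, $G$ is $(t,t)$-splitting with high probability.
    In that case, Observation~\ref{obs}\ref{obs:pairs} shows that $\tau(R)<2t$ for every set $R$ of $t$ vertices, and so $\sigma(G)<3t$.
    By Lemma~\ref{lem:reduction},
    \[
        \cw(G)\ge n-6t=n-O((\ln n)/p).
    \]

    For the upper bound, let $h:=\lfloor\varepsilon(\ln n)/(4p)\rfloor$.
    Then $h\to\infty$ and $h\le n^{1-\varepsilon}\ln n$.
    Fix an ordering of the vertices, and let $Z$ be the number of vertices outside $R_h$ with no neighbor in~$R_h$.
    Since $q\ge e^{-2p}$ for $p\le1/2$, the variable $Z$ is binomial with mean
    \[
        (n-h)q^h\ge\frac n2\,e^{-2ph}\ge\frac12n^{1-\varepsilon/2}.
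    \]
    Its variance is at most its mean, so $Z>h$ with high probability by Lemma~\ref{lem:moments}\ref{mom:second}.
    Then $\tau(R_m)\ge\tau(R_h)\ge Z-1\ge h$ for all $m\le h$, and hence $\sigma(G)\ge h$.
    By Lemma~\ref{lem:ordering}, $\cw(G)\le n-h+1=n-\Omega((\ln n)/p)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:c}}\label{app:c}

Let $P(r):=2r^3-5r^2+6r-4$.
Its derivative $6r^2-10r+6$ is always positive, and $P(4/3)<0<P(2)$.
So $P$ has a unique real root~$r_0$, and $4/3<r_0<2$.

\begin{proof}[Proof of Lemma~\ref{lem:c}]
    Let $x_0:=1/(a-b)$, where $x_0:=\infty$ if $a=b$.
    Since $a<2b$, we have $1/b<2/a<x_0$.
    Thus $\varphi(x)=ax-2$ for $x\le x_0$, $\varphi(x)=bx-1$ for $x\ge x_0$, and $\varphi(x)>0$ for $x>2/a$.
    If $a>b$, then let
    \[
        f:=\varphi(x_0)=\frac{2b-a}{a-b}=\frac{2-r}{r-1}.
    \]
    In each of the three ranges of~$r$, we will find $\mu\in(2/a,c)$ and $\xi\in(2/a,c]$ with the following properties.
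    \begin{enumerate}[label=\rm(\Alph*)]
        \item\label{A} $\int_{2/a}^\mu\varphi(x)\,dx+(c-\mu)\varphi(\mu)=\mu$.
        \item\label{B} $\min\{x,\mu\}\le x_0$ for all $x\le\xi$, and $\min\{x,\mu\}\ge x_0$ for all $x\in(\xi,c]$.
        \item\label{C} $a(\xi-\mu)^++b(c-\max\{\xi,\mu\})=1$.
    \end{enumerate}

    Let us first deduce the lemma from these properties.
    Part~\ref{c:lower} follows from~\ref{A}.
    For $y\ge2/a$, we have
    \[
        \Psi(y)=\int_{2/a}^\xi\bigl(a\min\{x,y\}-2\bigr)\,dx+\int_\xi^c\bigl(b\min\{x,y\}-1\bigr)\,dx,
    \]
    which is concave in~$y$.
    By~\ref{A} and~\ref{B}, $\Psi(\mu)=\mu$.
    The left-hand side of~\ref{C} is $\Psi'(\mu)$, so the tangent line to $\Psi$ at $\mu$ is the identity.
    Hence $\Psi(y)\le y$ for all $y\ge2/a$.
    On $[0,2/a]$, the function $\Psi(y)=(c-\xi)(by-1)^+$ is convex and satisfies $\Psi(y)\le y$ at both endpoints, and therefore throughout.
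    This proves~\ref{c:upper}.

    \medskip
    \noindent\textbf{Case I.} $r\le4/3$.

    Let $\mu:=4/a$ and $\xi:=c=5/a$.
    The assumption means that $\mu\le x_0$, which gives~\ref{B}.
    The left-hand side of~\ref{A} is $2/a+2/a=\mu$, and \ref{C} is clear.

    \medskip
    \noindent\textbf{Case II.} $4/3<r\le r_0$.

    Let $\mu:=x_0$.
    By~\eqref{eq:c},
    \[
        c-\mu=\frac1a-\frac1{2(a-b)}+\frac1{2b-a}=\frac{x_0}{f}-\frac{f}{2a}.
    \]
    Hence the left-hand side of~\ref{A} is $f^2/(2a)+(c-\mu)f=x_0=\mu$.
    Since $r>4/3$, we have $2(a-b)>2b-a$, and so $a(c-\mu)>1$.
    On the other hand,
    \[
        b(c-\mu)-1=\frac1r-\frac1{2(r-1)}+\frac1{2-r}-1=\frac{P(r)}{2r(r-1)(2-r)}\le0.
    \]
    Thus some $\xi\in[\mu,c]$ satisfies $a(\xi-\mu)+b(c-\xi)=1$, which is~\ref{C}.
    Property~\ref{B} holds because $\mu=x_0\le\xi$.

    \medskip
    \noindent\textbf{Case III.} $r>r_0$.

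    Let $z:=\sqrt{2+f^2(a-b)/a}$, so that $c=(2+z)/b$.
    Let $\mu:=(1+z)/b$ and $\xi:=x_0$.
    We have
    \[
        z^2-f^2=2-\frac{f^2}{r}=\frac{P(r)}{r(r-1)^2}>0.
    \]
    Therefore $b\mu-1=z>f=bx_0-1$, and so $\mu>x_0$.
    This gives~\ref{B}, and \ref{C} holds because $b(c-\mu)=1$.
    Finally, the left-hand side of~\ref{A} is
    \[
        \frac{f^2}{2a}+\frac{z^2-f^2}{2b}+\frac zb=\frac{1+z}{b}=\mu.\qedhere
    \]
\end{proof}

We end by checking that $r$ is decreasing in~$p$, as stated in the introduction.
With $u:=p/q\in(0,1]$, we have $r=2-\ln(1+u^2)/\ln(1+u)$.
Both logarithms vanish at $u=0$, and the quotient of their derivatives is $2u(1+u)/(1+u^2)$, which is increasing on $(0,1]$.
By the monotone form of l'H\^opital's rule, $\ln(1+u^2)/\ln(1+u)$ is increasing as well.

\end{document}
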